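\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Hartree equation at subcritical regularity]{Global well--posedness and scattering for the defocusing Hartree equation at every subcritical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to the defocusing Hartree equation on $\R^{d}$ with potential $|x|^{-\gamma}$, $d \geq 3$, $2 < \gamma < \min(4, d)$, are shown to be global and to scatter for all data in $H^{s}$, $s > \frac{\gamma}{2} - 1$. This is the entire range above scaling. For $\gamma < 3$ the best earlier threshold known to us was $s > \frac{4(\gamma - 2)}{3 \gamma - 4}$.
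\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the initial value problem for the defocusing Hartree equation,
\begin{equation}\label{1.1}
i u_{t} + \Delta u = V[u] u, \qquad V[u] = K \ast |u|^{2}, \qquad K(x) = |x|^{-\gamma}, \qquad u(0) = u_{0} \in H^{s}(\R^{d}),
\end{equation}
where $d \geq 3$ and $2 < \gamma < \min(4, d)$.\medskip

If $u$ solves \eqref{1.1}, then so does
\begin{equation}\label{1.2}
u^{\Lambda}(t, x) = \Lambda^{-\frac{d + 2 - \gamma}{2}} u(t/\Lambda^{2}, x/\Lambda), \qquad \text{and} \qquad \| u^{\Lambda}(0) \|_{\dot{H}^{a}} = \Lambda^{s_{c} - a} \| u_{0} \|_{\dot{H}^{a}},
\end{equation}
where $s_{c} = \frac{\gamma}{2} - 1 \in (0, 1)$. The critical space $\dot{H}^{s_{c}}$ thus lies strictly between the spaces attached to the two coercive conserved quantities, the mass $\| u(t) \|_{2}^{2}$ and the energy
\begin{equation}\label{1.3}
E(u(t)) = \int |\nabla u|^{2} + \frac{1}{2} V[u] |u|^{2} \, dx.
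\end{equation}

Equation \eqref{1.1} is locally well--posed in $H^{s}$ for $s \geq s_{c}$, see \cite{MXZ08}. Conservation of energy makes $H^{1}$ solutions global \cite{GV80, Caz}, and these solutions scatter \cite{GV00, Nak}. One expects the same behavior whenever the local theory applies. For $2 < \gamma < 3$, global well--posedness and scattering were obtained in \cite{CHKY} for $s > \max(\frac{1}{2}, \frac{4(\gamma - 2)}{3 \gamma - 4})$, and then in \cite{MXZ09} for $s > \frac{4(\gamma - 2)}{3 \gamma - 4}$. When $\gamma = \frac{5}{2}$, for instance, this requires $s > \frac{4}{7}$, whereas $s_{c} = \frac{1}{4}$. The mass--critical case $\gamma = 2$ is the subject of the recent paper \cite{MMRZ}. Here we close the gap between the local and global theories, except at the endpoint $s = s_{c}$, for all $d$ and $\gamma$ in \eqref{1.1}.

\begin{theorem}\label{t1}
Let $d \geq 3$, $2 < \gamma < \min(4, d)$ and $s > \frac{\gamma}{2} - 1$. Then \eqref{1.1} is globally well--posed in $H^{s}(\R^{d})$, and for every $u_{0} \in H^{s}$ there are $u_{\pm} \in H^{s}$ such that
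\begin{equation}\label{1.4}
\lim_{t \rightarrow \pm \infty} \| u(t) - e^{it \Delta} u_{\pm} \|_{H^{s}} = 0.
\end{equation}
If $s < 1$, then $\sup_{t} \| u(t) \|_{H^{s}} \leq C (1 + \| u_{0} \|_{H^{s}})^{C}$ with $C = C(d, \gamma, s)$.
\end{theorem}
Uniqueness is understood in the Strichartz class \eqref{4.7}. Theorem \ref{t1} makes no assumption of symmetry or smallness. It says nothing about $s = s_{c}$.\medskip

The corresponding question for power nonlinearities has moved quickly. Dodson \cite{D19} reached all $s > \frac{1}{2}$ for the radial cubic equation on $\R^{3}$, and Su and Zhao \cite{SZ} have now removed the symmetry assumption. See \cite{MMSZ} for progress on general powers in dimensions $d \geq 3$.\medskip

The proof of Theorem \ref{t1} is a version of the $I$--method \cite{CKSTT02, CKSTT04}. In place of $E(Iu)$ we use
\begin{equation}\label{1.5}
\cN(u) = E(u_{\leq 1}) + \sum_{\lambda > 1} \lambda^{2s} \| u_{\lambda} \|_{2}^{2},
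\end{equation}
a splitting similar to the one in \cite{Wang}. Rescaling gives $\cN(u(0)) \leq \frac{1}{2} \eps^{2}$, at the cost of an $L^{2}$ norm of size $\eps^{-k}$, where $k \rightarrow \infty$ as $s \searrow s_{c}$. For this reason no fixed power gain in the increment of $\cN$ can reach the scaling exponent.

The way around this comes from Dodson's paper \cite{D26} on the periodic quintic equation. There the bilinear Morawetz identity of Planchon and Vega \cite{PV} is applied to a high frequency part and a low frequency part of the nonlinear solution itself. The errors are small multiples of the same spacetime norms at a somewhat lower frequency, so induction on frequency overcomes any power of the scaling parameter. We also borrow three devices from \cite{SZ}: the high frequencies are paired with the low frequency energy density and not with the mass density, the weight has narrow Fourier support, and a trace inequality on hyperplanes recovers the product. An interaction between mass and energy appears earlier in \cite{Tao}.\medskip

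Three features of \eqref{1.1} call for new arguments. First, when $\gamma < 3$ the energy does not control the integral of $V[u]$ along a line, so a fast wave can acquire a large phase and is not close to a free wave. We keep the low frequency potential in the linear equation and only ever estimate its gradient. The long time estimate is closed with Morawetz identities alone, in the spirit of \cite{IT}. Second, the energy has no local conservation law, because it is exchanged between distant points. A weight with a slowly decaying tail absorbs this exchange. Third, for $s < \frac{1}{2}$ the interaction Morawetz estimate does not apply to $u$, so there is no a priori bound from which to start the induction. As in \cite{CGT, MXZ09} we use an approximate estimate for the low frequencies, whose error is then removed by the induction itself.

\begin{remark}
Fix a smooth radial $0 \leq \chi \leq 1$ with $\chi = 1$ on $|\xi| \leq 1$ and $\chi = 0$ on $|\xi| \geq 2$. We write $P_{\leq \lambda} = \chi(D/\lambda)$, $P_{> \lambda} = 1 - P_{\leq \lambda}$, $P_{\lambda} = P_{\leq \lambda} - P_{\leq \lambda/2}$, $u_{\lambda} = P_{\lambda} u$ and $u_{\leq \lambda} = P_{\leq \lambda} u$. The letters $\lambda, \mu, \nu, L, M$ denote elements of $2^{\mathbb{Z}}$, and $\lambda_{+} = \max(\lambda, 1)$. A function is called smooth if it lies in $H^{n}$ for all $n$, continuously in time. Smooth data give global smooth solutions to \eqref{1.1}, by the $H^{1}$ theory and persistence of regularity.
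\end{remark}

\section{An interaction Morawetz estimate on $\R^{d}$}
This section contains the facts that do not depend on a bootstrap assumption. Let $\kappa_{\mu}(x) = \mu^{d} \langle \mu x \rangle^{-2d}$. Then
\begin{equation}\label{2.1}
\kappa_{\mu} \ast \kappa_{\lambda} \sim \kappa_{\mu} \quad \text{if } \mu \leq \lambda, \qquad \kappa_{\mu}(x + y) \lesssim \langle \mu y \rangle^{2d} \kappa_{\mu}(x).
\end{equation}
Call $F \geq 0$ \emph{$\lambda$--flat} if $F(x + y) \lesssim \langle \lambda y \rangle^{2d} F(x)$. The convolution of a $\lambda$--flat function $F$ with $\lambda^{d} \omega(\lambda \cdot)$, $\omega$ Schwartz, is $O(F)$. If $\hat{f}$ is supported in $|\xi| \lesssim \lambda$, then $f$ is reproduced by such a kernel, so by Cauchy--Schwarz,
\begin{equation}\label{2.2}
|\partial^{\alpha} f|^{2} \lesssim \lambda^{2 |\alpha|} \kappa_{\lambda} \ast |f|^{2}.
\end{equation}
Given a compact time interval $J$, define
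\begin{equation}\label{2.3}
Q_{\mu}(f, g) = \int_{J} \iint \kappa_{\mu}(x - y) |f(t, x)|^{2} |g(t, y)|^{2} \, dx \, dy \, dt.
\end{equation}
By \eqref{2.1}, $Q_{\mu}(f, g) \sim \int_{J} \int (\kappa_{\mu} \ast |f|^{2})(\kappa_{\mu} \ast |g|^{2})$. Hence
\begin{equation}\label{2.4}
Q_{\mu}(f, g) \lesssim Q_{\mu}(f, f)^{1/2} Q_{\mu}(g, g)^{1/2}.
\end{equation}
If $\hat{f}$ is supported in $|\xi| \lesssim \lambda$, then \eqref{2.2} gives $Q_{\mu}(f, g) \lesssim Q_{\lambda}(f, g)$ for $\mu \geq \lambda$.\medskip

Suppose $h$ is a smooth solution to
\begin{equation}\label{2.5}
i h_{t} + \Delta h = W h + G,
\end{equation}
where $W$ is real and bounded with bounded derivatives. Set $\rho = |h|^{2}$ and $p = \im(\bar{h} \nabla h)$. Differentiating,
\begin{align}
\partial_{t} \rho &= -2 \dv p + 2 \im(\bar{h} G), \label{2.6} \\
\partial_{t} p_{j} &= -2 \partial_{l} \re(\partial_{j} \bar{h} \, \partial_{l} h) + \tfrac{1}{2} \partial_{j} \Delta \rho - \rho \, \partial_{j} W + \re(\bar{G} \partial_{j} h - \bar{h} \partial_{j} G), \label{2.7} \\
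\partial_{t} |\nabla h|^{2} &= -2 \dv \im(\nabla \bar{h} \, \Delta h) - 2 \nabla W \cdot p + 2 \im(\nabla \bar{h} \cdot \nabla G). \label{2.8}
\end{align}
The next estimate is that of \cite{CKSTT04, TVZ}, with the forcing terms retained.

\begin{theorem}[Interaction Morawetz estimate]\label{t2}
Let $A = \frac{x}{|x|} \ast \rho$, $B = \sum_{j} \frac{x_{j}}{|x|} \ast p_{j}$ and $\psi = 2 A \cdot \nabla h + (\dv A - 2iB) h$. For every $\mu$,
\begin{equation}\label{2.9}
c \mu^{3 - d} Q_{\mu}(h, h) \leq 2 \sup_{J} \| h \|_{2}^{3} \| \nabla h \|_{2} + \int_{J} \int \rho A \cdot \nabla W + \int_{J} \Big| \int \bar{G} \psi \, dx \Big| dt,
\end{equation}
where $c = c(d) > 0$. Moreover,
\begin{equation}\label{2.10}
|A| \leq \| h \|_{2}^{2}, \qquad |\nabla A| + |B| \lesssim \| h \|_{2} \| \nabla h \|_{2}, \qquad \int \rho A \cdot \nabla V[h] \, dx \leq 0.
\end{equation}
\end{theorem}
\begin{proof}
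Let $(a_{jl})$ be the Hessian of $|x|$. By \eqref{2.6} and \eqref{2.7},
\begin{equation*}
\aligned
\frac{d}{dt} \int A \cdot p &= 2 \iint a_{jl}(x - y) \big[ \rho(y) \re(\partial_{j} \bar{h} \, \partial_{l} h)(x) - p_{j}(x) p_{l}(y) \big] dx \, dy \\
&\quad + \frac{1}{2} \int \rho \, \big( (-\Delta^{2} |x|) \ast \rho \big) - \int \rho A \cdot \nabla W + \re \int \bar{G} \psi.
\endaligned
\end{equation*}
Since $(a_{jl})$ is positive semidefinite, the first integral is nonnegative, as one sees by symmetrizing in $x$, $y$ and applying Cauchy--Schwarz. The distribution $-\Delta^{2} |x|$ is $8 \pi \delta$ if $d = 3$ and $(d - 1)(d - 3) |x|^{-3}$ if $d \geq 4$. Integrating in time gives \eqref{2.9}, by Young's inequality when $d = 3$ and by $\kappa_{\mu} \lesssim \mu^{d - 3} |x|^{-3}$ when $d \geq 4$.

The bound for $\nabla A$ follows from Hardy's inequality, and the bounds for $A$ and $B$ are immediate. Finally, $A$ is the Lipschitz gradient of a convex function, so
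\begin{equation*}
\int \rho A \cdot \nabla V[h] = -\frac{\gamma}{2} \iint \frac{(A(x) - A(y)) \cdot (x - y)}{|x - y|^{\gamma + 2}} \rho(x) \rho(y) \, dx \, dy \leq 0. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{l1}
The quantity $\| f \|_{\ast} = (\int V[f] |f|^{2})^{1/4}$ is a translation invariant norm, and $\| f \|_{\ast}^{4} \lesssim \| f \|_{\dot{H}^{s_{c}}}^{2} \| \nabla f \|_{2}^{2}$. If $\hat{f}$ is supported in $|\xi| \leq 2M$, and $V^{r}[f] = (K 1_{r/2 < |x| \leq r}) \ast |f|^{2}$, then $\| f \|_{\infty}^{2} \lesssim M^{d - 2} \| \nabla f \|_{2}^{2}$ and
\begin{equation}\label{2.11}
\| V^{r}[f] \|_{\infty} \lesssim M^{\gamma - 2} \min \big( (Mr)^{2 - \gamma}, (Mr)^{d - \gamma} \big) \| \nabla f \|_{2}^{2}.
\end{equation}
In particular, $\| V[f] \|_{\infty} \lesssim M^{\gamma - 2} \| \nabla f \|_{2}^{2}$.
\end{lemma}
\begin{proof}
The kernel $K$ is a constant multiple of $|x|^{-\frac{d + \gamma}{2}} \ast |x|^{-\frac{d + \gamma}{2}}$. So $\| f \|_{\ast}$ is a multiple of the $L_{x}^{4} L_{y}^{2}$ norm of $|x - y|^{-\frac{d + \gamma}{4}} f(y)$. The Hardy--Littlewood--Sobolev and Sobolev inequalities give $\| f \|_{\ast} \lesssim \| f \|_{\dot{H}^{\gamma/4}}$, and $\frac{\gamma}{4} = \frac{s_{c} + 1}{2}$.

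The bound for $\| f \|_{\infty}$ is Cauchy--Schwarz on the Fourier side. Together with Hardy's inequality, it shows that the integral of $|f|^{2}$ over a ball of radius $r$ is $\lesssim \min(r^{2}, r^{d} M^{d - 2}) \| \nabla f \|_{2}^{2}$. This is \eqref{2.11}, which can be summed over dyadic $r$ since $2 < \gamma < d$.
\end{proof}

\begin{lemma}\label{l2}
Suppose $\hat{f}$ is supported in $|\xi| \leq 2M$ and $0 < m \leq M$. Fix $1 \leq j \leq d$, and let $e_{0}(z)$ be the integral of $|\nabla f|^{2} + m^{2} |f|^{2}$ over the hyperplane $x_{j} = z$. Then
\begin{equation}\label{2.12}
(\kappa_{\mu} \ast |f|^{2})(x) \lesssim \min(\mu, M)^{d - 3} \log \Big( 2 + \frac{M}{m} \Big) \int_{\R} \mu \langle \mu z \rangle^{-2} e_{0}(x_{j} + z) \, dz.
\end{equation}
\end{lemma}
\begin{proof}
Let $x'$ denote the other $d - 1$ coordinates, so $\kappa_{\mu}(x) \leq \mu \langle \mu x_{j} \rangle^{-2} \cdot \mu^{d - 1} \langle \mu x' \rangle^{-d}$. On the hyperplane $x_{j} = z$, Cauchy--Schwarz gives
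\begin{equation*}
\sup_{x'} |f|^{2} \lesssim e_{0}(z) \int_{|\xi'| \leq 2M} \frac{d\xi'}{|\xi'|^{2} + m^{2}} \lesssim M^{d - 3} \log \Big( 2 + \frac{M}{m} \Big) e_{0}(z).
\end{equation*}
This settles the cases $d = 3$ and $\mu \geq M$. If $d \geq 4$ and $\mu \leq M$, use $\mu^{d - 1} \langle \mu x' \rangle^{-d} \leq \mu^{d - 3} |x'|^{-2}$ and Hardy's inequality in $\R^{d - 1}$.
\end{proof}

\section{The long time bilinear estimate for the Hartree equation}
Fix $s_{c} < s < 1$ and an integer $k \geq 1$, and let $\sigma = s - s_{c}$, so that $\gamma - 2 - 2s = -2 \sigma$. Throughout this section $u$ is a smooth solution to \eqref{1.1} on a compact interval $J$, and
\begin{equation}\label{3.1}
\cN(u(t)) \leq \eps^{2}, \qquad \| u(t) \|_{2} \leq \eps^{-k}, \qquad t \in J.
\end{equation}
Set
\begin{equation}\label{3.2}
\beta_{\lambda} = \eps \lambda^{-s}, \qquad \cE_{\lambda} = \lambda^{2} \beta_{\lambda}^{2}, \qquad \ell_{\lambda} = \log(2 + \lambda/\eps).
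\end{equation}
For $\lambda_{\ast} > 0$, let $Y(\lambda_{\ast})$ be the smallest constant such that
\begin{equation}\label{3.3}
Q_{\mu}(u_{\lambda}, u_{\leq L}) \leq Y(\lambda_{\ast}) \min(\mu, L)^{d - 3} \ell_{L} \cE_{L} \lambda^{-1} \beta_{\lambda}^{2}
\end{equation}
for all $\mu$, all $\lambda \geq \lambda_{\ast}$ and all $1 \leq L \leq 2^{20} \lambda_{+}$. The function $Y$ is nonincreasing. It is finite because $u$ is smooth and the left side of \eqref{3.3} is $\lesssim |J| \min(\mu, L)^{d} \| u \|_{2}^{2} \sup_{J} \| u_{\lambda} \|_{2}^{2}$.

\begin{proposition}[Long time bilinear estimate]\label{p1}
There is $\eps_{0}(d, \gamma, s, k) > 0$ such that \eqref{3.1} with $\eps \leq \eps_{0}$ implies
\begin{equation}\label{3.4}
Y(2^{-12}) \lesssim 1.
\end{equation}
The implicit constant depends only on $d$, $\gamma$, $s$, $k$, and in particular not on $J$.
\end{proposition}

\begin{remark}
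The induction below takes $3k + 5$ steps, each of which lowers the frequency by a factor depending only on $d$ and $\gamma$. So the frequencies $\lambda$, $M$ at which the claims are used are bounded below in terms of $d$, $\gamma$, $k$, and implicit constants may depend on this lower bound. No lower bound is imposed on $\mu$.
\end{remark}

We first record what \eqref{3.1} gives at a fixed time. For $\lambda \leq 1$, both $u_{\lambda}$ and $u_{\leq \lambda}$ are convolutions of $u_{\leq 1}$ with finite measures. For $\lambda > 1$, Lemma \ref{l1} gives $\| u_{\lambda} \|_{\ast} \lesssim \eps \lambda^{\gamma/4 - s}$, and $\frac{\gamma}{4} - s < \frac{1 - s}{2}$. Therefore,
\begin{equation}\label{3.5}
\| u_{\lambda} \|_{2} \lesssim \beta_{\lambda}, \qquad E(u_{\leq \lambda}) \lesssim \cE_{\lambda}, \qquad \| u_{\leq \lambda} \|_{\infty}^{2} \lesssim \lambda^{d - 2} \cE_{\lambda}.
\end{equation}
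Since $\lambda^{\gamma - 4} \cE_{\lambda} = \eps^{2} \lambda^{-2 \sigma}$, we may take $\eps_{0}$ so small that
\begin{equation}\label{3.6}
\lambda^{\gamma - 2} \| \nabla u_{\leq \lambda} \|_{2}^{2} \leq \lambda^{2}.
\end{equation}

Next, define three $\lambda$--flat functions,
\begin{equation}\label{3.7}
\cH_{\lambda}^{2} = \kappa_{\lambda} \ast \sum_{\nu \geq 2^{-12} \lambda} |u_{\nu}|^{2}, \qquad \cL_{\lambda}^{2} = \kappa_{\lambda} \ast |u_{\leq 2^{7} \lambda_{+}}|^{2}, \qquad \cR_{\lambda} = \min(\cH_{\lambda}, \cL_{\lambda}).
\end{equation}
By \eqref{2.2}, the functions $u_{\leq \nu}$ with $2^{-13} \lambda \leq \nu \leq 2^{6} \lambda$ are $O(\cL_{\lambda})$, and the functions $u_{\nu}$ with $2^{-12} \lambda \leq \nu \leq 2^{6} \lambda$ are $O(\cR_{\lambda})$. These bounds persist under smooth multipliers at scale $\lambda$, such as $\lambda^{-1} \nabla$. For $\mu \leq \lambda \leq \lambda'$, \eqref{2.1} and \eqref{3.3} give
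\begin{equation}\label{3.8}
\int_{J} \int (\kappa_{\mu} \ast \cH_{\lambda'}^{2}) \cL_{\lambda}^{2} \lesssim \sum_{\nu \geq 2^{-12} \lambda'} Q_{\mu}(u_{\nu}, u_{\leq 2^{7} \lambda_{+}}) \lesssim \mu^{d - 3} \ell_{\lambda} \cE_{\lambda} \frac{\beta_{\lambda'}^{2}}{\lambda'} Y(2^{-12} \lambda').
\end{equation}
When $\mu = \lambda$ the left side is comparable to $\int_{J} \int \cH_{\lambda'}^{2} \cL_{\lambda}^{2}$.

A \emph{test function} at scale $\lambda$ and time $t$ is a sum $\psi = \psi_{1} + \psi_{2}$ with
\begin{equation}\label{3.9}
\operatorname{supp} \hat{\psi}_{1} \subset \{ |\xi| \leq 2^{-8} \lambda \}, \qquad |\psi_{1}| \leq \cL_{\lambda}(t), \qquad |\psi_{2}| \leq \cR_{\lambda}(t).
\end{equation}

Write $\chi(\xi) - \chi(2 \xi) = \sum_{j = 1}^{d} \zeta_{j}(\xi)$, where $\zeta_{j}$ is real, smooth, and supported where $\frac{1}{2} \leq |\xi| \leq 2$ and $|\xi_{j}| \geq \frac{1}{4 \sqrt{d}}$. Let $P$ be any of $P_{\leq \lambda}$, $P_{\lambda}$, $\zeta_{j}(D/\lambda)$. Then $h = Pu$ solves \eqref{2.5} with
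\begin{equation}\label{3.10}
W = P_{\leq \lambda/32} V[u], \qquad G = P(V[u] u) - W Pu.
\end{equation}
For $P = P_{\leq \lambda}$ and $w = u_{\leq \lambda}$ this can be rewritten as
\begin{equation}\label{3.11}
i w_{t} + \Delta w = (V[w] + Z) w + F, \qquad F = G - G',
\end{equation}
where $Z = P_{\leq \lambda/32}(V[u] - V[w])$ and $G' = (P_{> \lambda/32} V[w]) w$. The first claim controls every error term in the paper.

\begin{claim}\label{c1}
There is a function $\Theta_{\lambda} \geq 0$ on $J$ with
\begin{equation}\label{3.12}
\int_{J} \Theta_{\lambda}(t) \, dt \lesssim \eps \lambda^{-\sigma} \beta_{\lambda}^{2} Y(2^{-12} \lambda),
\end{equation}
such that for every $t \in J$ and every test function $\psi$ at scale $\lambda$,
\begin{equation}\label{3.13}
\Big| \int \bar{G} \psi \Big| + \Big| \int \bar{G}' \psi \Big| + \frac{1}{\lambda} \int \big( |\nabla W| \cR_{\lambda}^{2} + |\nabla Z| \cL_{\lambda}^{2} \big) \leq \Theta_{\lambda}(t).
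\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
Abbreviate $Y = Y(2^{-12} \lambda)$, and drop the subscript $\lambda$ from $\cH$, $\cL$, $\cR$. Since $\eps \ell_{\lambda} \lambda^{-\sigma} \lesssim 1$, it suffices to bound each term by a function of $t$, independent of $\psi$, whose integral is $\lesssim \eps^{2} \ell_{\lambda} \lambda^{-2 \sigma} \beta_{\lambda}^{2} Y$. Since $\hat{K} = c |\xi|^{\gamma - d}$, the piece $V_{\mu} = P_{\mu} V[u]$ is the convolution of $|u|^{2}$ with $\mu^{\gamma} \omega(\mu \cdot)$, where $\omega$ is Schwartz and $\hat{\omega}$ is supported in $\frac{1}{2} \leq |\xi| \leq 2$.\medskip

\noindent \textbf{Case 1, $\mu \leq \lambda/32$:} The difference $|u|^{2} - |w|^{2}$ is a sum of products $u_{\nu} \bar{u}_{\nu'}$ with $\max(\nu, \nu') > \lambda$. Such a product contributes at frequency $\mu$ only if $\frac{\nu}{4} \leq \nu' \leq 4 \nu$. Hence
\begin{equation*}
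|\nabla Z| \lesssim \sum_{\mu \leq \lambda/32} \mu^{\gamma - d + 1} \kappa_{\mu} \ast \cH^{2}, \qquad |\nabla W| \lesssim N := \sum_{\mu \leq \lambda/32} \mu^{\gamma - d + 1} \kappa_{\mu} \ast (\cH^{2} + \cL^{2}).
\end{equation*}
Using $\cR \leq \cL$ against $\cH^{2}$ and $\cR \leq \cH$ against $\cL^{2}$, \eqref{3.8} gives
\begin{equation}\label{3.14}
\frac{1}{\lambda} \int_{J} \int \big( N \cR^{2} + |\nabla Z| \cL^{2} \big) \lesssim \sum_{\mu \leq \lambda} \mu^{\gamma - 2} \ell_{\lambda} \cE_{\lambda} \lambda^{-2} \beta_{\lambda}^{2} Y \lesssim \eps^{2} \ell_{\lambda} \lambda^{-2 \sigma} \beta_{\lambda}^{2} Y.
\end{equation}
The sum converges because $\gamma > 2$.

These frequencies enter $G$ through the commutator $P(Wu) - W Pu$. The symbol of $P$ is constant on $|\xi| \leq \lambda/2$ and zero on $|\xi| \geq 2 \lambda$, so in the commutator $u$ may be replaced by $\tilde{u} = \sum_{\lambda/4 \leq \nu \leq 4 \lambda} u_{\nu}$. The commutator is therefore supported in $|\xi| \geq \lambda/16$, and is orthogonal to $\psi_{1}$. If $\lambda^{d} \omega_{P}(\lambda \cdot)$ is the kernel of $P$, it equals
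\begin{equation*}
\int \lambda^{d} \omega_{P}(\lambda y) \big( W(x - y) - W(x) \big) \tilde{u}(x - y) \, dy = O(\lambda^{-1} N \cR),
\end{equation*}
since $N$ and $\cR$ are $\lambda$--flat. So its pairing with $\psi_{2}$ is covered by \eqref{3.14}.\medskip

The rest of $\int \bar{G} \psi$ is $\sum_{\mu \geq \lambda/16} \int V_{\mu} \bar{u} P \psi$, where $|P \psi_{1}| \lesssim \cL$ and $|P \psi_{2}| \lesssim \cR$. Observe that $|u_{\leq \mu/8}|^{2}$ does not contribute to $V_{\mu}$, and that a factor $u_{\nu}$ with $\nu \geq 8 \mu$ contributes only when the other factor has comparable frequency. Thus
\begin{equation}\label{3.15}
|V_{\mu}| \lesssim \mu^{\gamma - d} \kappa_{\mu} \ast \Big( |u_{\leq \mu/8}| \sum_{\mu/4 \leq \nu \leq 4 \mu} |u_{\nu}| + \sum_{\nu \geq \mu/4} |u_{\nu}|^{2} \Big).
\end{equation}

\noindent \textbf{Case 2, $\lambda/16 \leq \mu \leq 16 \lambda$:} Here \eqref{3.15} gives $|V_{\mu}| \lesssim \lambda^{\gamma - d} \cH (\cH + \cL)$. Against $P \psi_{2}$ we may replace $u$ by $u_{\leq 64 \lambda} = O(\cL)$. Against $P \psi_{1}$ we may replace it by $u_{\leq 64 \lambda} - u_{\leq \lambda/128} = O(\cR)$. Since $(\cH + \cL) \cR \leq 2 \cH \cL$,
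\begin{equation*}
\Big| \int V_{\mu} \bar{u} P \psi \Big| \lesssim \int |V_{\mu}| \cR \cL \lesssim \lambda^{\gamma - d} \int \cH^{2} \cL^{2}.
\end{equation*}
By \eqref{3.8}, the time integral of the right side is $\lesssim \eps^{2} \ell_{\lambda} \lambda^{-2 \sigma} \beta_{\lambda}^{2} Y$. The term $G'$ involves only frequencies $\lambda/16 \leq \mu \leq 8 \lambda$ of $V[w]$. The same lines apply to it, with $w$ in place of $u$ and the identity in place of $P$.\medskip

\noindent \textbf{Case 3, $\mu \geq 32 \lambda$:} Now $u$ may be replaced by $\sum_{\mu/4 \leq \nu \leq 4 \mu} u_{\nu} = O(\cR_{\mu})$, and $|V_{\mu}| \lesssim \mu^{\gamma - d} \cH_{\mu} (\cH_{\mu} + \cL_{\mu})$. The term is therefore $\lesssim \mu^{\gamma - d} \int \cH_{\mu}^{2} \cL_{\mu} \cL_{\lambda}$. By Cauchy--Schwarz and \eqref{3.8}, its time integral is
\begin{equation*}
\lesssim \mu^{\gamma - d} \eps^{4} \ell_{\mu} \big( \mu^{d - 2 - 4s} \big)^{1/2} \big( \lambda^{d - 1 - 2s} \mu^{-1 - 2s} \big)^{1/2} Y = \eps^{2} \ell_{\mu} \lambda^{-2 \sigma} \beta_{\lambda}^{2} \Big( \frac{\lambda}{\mu} \Big)^{\frac{d - 1}{2} + s + 2 \sigma} Y.
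\end{equation*}
Summing in $\mu$ completes the proof.
\end{proof}

The equation for $w = u_{\leq \lambda}$ will be paired with functions whose coefficients depend on $w$. The next claim shows that these are test functions.

\begin{claim}\label{c2}
Let $a_{1}$, $a_{2}$ be bounded by $1$, with Fourier support in $|\xi| \leq 2^{-12} \lambda$. Let $f$ be one of $w$, $\lambda^{-1} \partial_{j} w$, $\lambda^{-2} \Delta w$, and let $q$ be $|w|^{2}$ or $\lambda^{-1} \im(\bar{w} \partial_{l} w)$. Let $T$ be convolution with $K$, $|x|^{-1}$ or $x_{l}/|x|$, and let $-\tau$ be the degree of homogeneity of its symbol. Then $a_{1} f$ is $O(1)$ times a test function, and $a_{1} T(a_{2} q) f$ is a test function times
\begin{equation}\label{3.16}
O \big( \| T(a_{2} q) \|_{\infty} + \lambda^{d - 2 - \tau} \cE_{\lambda} \big).
\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
Let $f'$, $q'$ be the expressions $f$, $q$ with $w$ replaced by $u_{\leq 2^{-13} \lambda}$. Then $|f'| \lesssim \cL_{\lambda}$ and $|f - f'| \lesssim \cR_{\lambda}$, so $a_{1} f = a_{1} f' + a_{1}(f - f')$ has the form \eqref{3.9}, up to a constant.

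Write $a_{1} T(a_{2} q) = U_{1} + U_{2}$ with $U_{1} = a_{1} P_{\leq 2^{-10} \lambda} T(a_{2} q)$. The product $U_{1} f'$ has Fourier support in $|\xi| \leq 2^{-8} \lambda$, so $U_{1} f$ is handled in the same way and gives the first term of \eqref{3.16}. Since $a_{2} q'$ has Fourier support in $|\xi| \leq 2^{-10} \lambda$,
\begin{equation*}
U_{2} = a_{1} P_{> 2^{-10} \lambda} T \big( a_{2}(q - q') \big).
\end{equation*}
On functions of frequency $\lesssim \lambda$, the operator $P_{> 2^{-10} \lambda} T$ is convolution with $\lambda^{d - \tau} \omega(\lambda \cdot)$ for a Schwartz function $\omega$. By \eqref{3.5} and Bernstein's inequality, $|f| \lesssim (\lambda^{d - 2} \cE_{\lambda})^{1/2}$ and $|q - q'| \lesssim (\lambda^{d - 2} \cE_{\lambda})^{1/2} \cR_{\lambda}$. Hence $|U_{2} f| \lesssim \lambda^{d - 2 - \tau} \cE_{\lambda} \cR_{\lambda}$.
\end{proof}

We can now estimate interactions between comparable frequencies. We also obtain a crude bound for the low frequencies, which will start the induction.

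\begin{claim}\label{c3}
For every $\mu$,
\begin{align}
Q_{\mu}(u_{\lambda}, u_{\lambda}) &\lesssim \min(\mu, \lambda)^{d - 3} \lambda \beta_{\lambda}^{4} \big( 1 + \eps Y(2^{-12} \lambda) \big), \label{3.17} \\
Q_{\mu}(u_{\leq 2^{21}}, u_{\leq 2^{21}}) &\lesssim \mu^{d - 3} \eps^{-3k} (1 + Y(1)). \label{3.18}
\end{align}
\end{claim}
\begin{proof}[Proof of claim]
For \eqref{3.17} it is enough to treat $\mu \leq \lambda$. Apply Theorem \ref{t2} to $h = u_{\lambda}$, with $W$ and $G$ from \eqref{3.10}. By \eqref{2.10} and \eqref{3.5}, we have $\rho |A| \lesssim \beta_{\lambda}^{2} \cR_{\lambda}^{2}$ and $|\psi| \lesssim \lambda \beta_{\lambda}^{2} \cR_{\lambda}$. So the right side of \eqref{2.9} is $\lesssim \lambda \beta_{\lambda}^{4} + \lambda \beta_{\lambda}^{2} \int_{J} \Theta_{\lambda}$, and \eqref{3.12} applies.

For \eqref{3.18}, apply Theorem \ref{t2} to \eqref{3.11} with $\lambda = 2^{21}$. The first term of \eqref{2.9} is $O(\eps^{-3k})$. The contribution of $V[w]$ is nonpositive by \eqref{2.10}. Next, $|\rho A \cdot \nabla Z| \lesssim \eps^{-2k} |\nabla Z| \cL_{\lambda}^{2}$. By \eqref{2.10} and Claim \ref{c2}, $\psi$ is $O(\eps^{-2k})$ times a test function. Claim \ref{c1} bounds the last two contributions by $O(\eps^{-2k} Y(2^{9}))$.
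\end{proof}

Separated frequencies are handled with a weight built from the low frequency energy. Let $\theta = \frac{\gamma - 2}{4}$. Convolving $\langle z \rangle^{-1 - \theta}$ with a nonnegative Schwartz function of small Fourier support gives a function $b_{0}$ on $\R$ with
\begin{equation*}
b_{0}(z) \sim \langle z \rangle^{-1 - \theta}, \qquad |b_{0}''| \lesssim b_{0}, \qquad \int b_{0} = 1, \qquad \operatorname{supp} \hat{b}_{0} \subset [-2^{-12}, 2^{-12}].
\end{equation*}
Fix $M$ and $1 \leq j \leq d$. Let $b(z) = M b_{0}(Mz)$, $w = u_{\leq M}$, $V = V[w]$ and $m = \eps^{k + 1} \leq M$. Define
\begin{equation}\label{3.19}
e = |\nabla w|^{2} + \tfrac{1}{2} V |w|^{2} + m^{2} |w|^{2}, \qquad g(t, z) = \int b(z - y_{j}) e(t, y) \, dy,
\end{equation}
and $\varphi(t, z) = \int_{-\infty}^{z} g(t, z') \, dz'$. By \eqref{3.1} and \eqref{3.5}, $0 \leq \varphi \lesssim \cE_{M}$ and $0 \leq g \lesssim M \cE_{M}$.

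Below, $C$ denotes constants that depend only on $d$ and $\gamma$. Integrating $\kappa_{\lambda}$ over hyperplanes gives a multiple of $\lambda \langle \lambda z \rangle^{-d - 1}$, which decays faster than $b$. Hence, regarding $b$ and $g$ as functions of $x_{j}$,
\begin{equation}\label{3.20}
\kappa_{\lambda} \ast b \leq C b \quad \text{and} \quad \kappa_{\lambda} \ast g \leq C g \quad \text{for } \lambda \geq M, \qquad |\partial_{z}^{2} g| \leq C M^{2} g.
\end{equation}
The next claim says that, up to an integrable error, the low frequency energy travels at speed $O(M)$.

\begin{claim}\label{c4}
For all $t \in J$ and $z \in \R$,
\begin{equation}\label{3.21}
|\partial_{t} \varphi(t, z)| \leq C M g(t, z) + O(M^{2} \Theta_{M}(t)).
\end{equation}
Also, $|\frac{d}{dt} E(w(t))| \lesssim M^{2} \Theta_{M}(t)$.
\end{claim}
\begin{proof}[Proof of claim]
Fix $z$ and let $a(y) = \int_{-\infty}^{z - y_{j}} b$. Then $\varphi = \int a e$, $0 \leq a \leq 1$, $|\nabla a(y)| = b(z - y_{j})$, and $a$ has Fourier support in $|\xi| \leq 2^{-12} M$. Let $\rho$ and $p$ be the mass and momentum densities of $w$, and let $U = aV + K \ast (a \rho)$. Then $\frac{d}{dt} \int \frac{1}{2} a V \rho = \frac{1}{2} \int U \partial_{t} \rho$, and
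\begin{equation*}
\nabla U(y) = 2 a \nabla V + V \nabla a + \int \nabla K(y - x) (a(x) - a(y)) \rho(x) \, dx.
\end{equation*}
Apply \eqref{2.6} and \eqref{2.8} to \eqref{3.11}. The terms $\pm 2 \int a \nabla V \cdot p$ cancel, leaving
\begin{equation}\label{3.22}
\aligned
\partial_{t} \varphi &= 2 \int \nabla a \cdot \im(\nabla \bar{w} \, \Delta w) + \int (V + 2m^{2}) \nabla a \cdot p \\
&\quad + \iint p(y) \cdot \nabla K(y - x) (a(x) - a(y)) \rho(x) \, dx \, dy \\
&\quad - 2 \int a \nabla Z \cdot p + \im \int F \bar{\psi},
\endaligned
\end{equation}
where $\psi = -2 \dv(a \nabla w) + (U + 2 m^{2} a) w$.\medskip

\noindent \textbf{The local terms:} By \eqref{2.2} and \eqref{3.20}, $\int |\nabla a| |\Delta w|^{2} \leq C M^{2} \int |\nabla a| |\nabla w|^{2}$. By Lemma \ref{l1} and \eqref{3.6}, $\| V \|_{\infty} \leq C M^{2}$, so
\begin{equation*}
V |p| \leq \| V \|_{\infty}^{1/2} |\nabla w| (V \rho)^{1/2} \leq C M e.
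\end{equation*}
Also $m^{2} |p| \leq M e$. Thus the first line of \eqref{3.22} is at most $CMg$.\medskip

\noindent \textbf{The nonlocal term:} We have
\begin{equation*}
\frac{1}{r} \int_{|z'| \leq r} b(z + z') \, dz' \leq C \langle Mr \rangle^{\theta} b(z).
\end{equation*}
Indeed, if $Mr \leq 1$ or $|z| \geq 2r$, then $b(z + z') \sim b(z)$. Otherwise the left side is at most $1/r$, while $b(z) \gtrsim M (Mr)^{-1 - \theta}$. So for $r/2 < |x - y| \leq r$,
\begin{equation*}
|\nabla K(y - x)| |a(x) - a(y)| \leq C \langle Mr \rangle^{\theta} K(y - x) b(z - y_{j}).
\end{equation*}
As above, $V^{r}[w] |p| \leq C \| V^{r}[w] \|_{\infty}^{1/2} e$. By \eqref{2.11} and \eqref{3.6}, the second line of \eqref{3.22} is at most
\begin{equation*}
C M g \sum_{r \in 2^{\mathbb{Z}}} \langle Mr \rangle^{\theta} \min \big( (Mr)^{-\frac{\gamma - 2}{2}}, (Mr)^{\frac{d - \gamma}{2}} \big) \leq C M g,
\end{equation*}
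because $\theta < \frac{\gamma - 2}{2}$.\medskip

\noindent \textbf{The error terms:} We have $|p| \lesssim M \cL_{M}^{2}$. Apply Claim \ref{c2} with $T = K \ast$ and $\tau = d - \gamma$, and to the coefficients $a$ and $M^{-1} \nabla a$. Since $\| V \|_{\infty} + M^{\gamma - 2} \cE_{M} + m^{2} \lesssim M^{2}$, the function $\psi$ is $O(M^{2})$ times a test function. By Claim \ref{c1}, the last line of \eqref{3.22} is $O(M^{2} \Theta_{M})$. This proves \eqref{3.21}.

The same computation with $a = 1$ and $m = 0$ gives $\frac{d}{dt} E(w)$. In that case the first two lines of \eqref{3.22} vanish.
\end{proof}

\begin{claim}\label{c5}
There is a dyadic number $\Gamma = \Gamma(d, \gamma) \geq 2$ such that for $\lambda \geq \Gamma M$ and every $\mu$,
\begin{equation}\label{3.23}
Q_{\mu}(u_{\lambda}, u_{\leq M}) \lesssim \min(\mu, M)^{d - 3} \ell_{M} \cE_{M} \lambda^{-1} \beta_{\lambda}^{2} \big( 1 + \eps Y(2^{-12} M) \big).
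\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
It suffices to prove \eqref{3.23} with $u_{\lambda}$ replaced by $h = \zeta_{j}(D/\lambda) u$. Fix $z_{0} \in \R$, and evaluate $\varphi$ and $g$ at $(t, x_{j} + z_{0})$. Let $p$ be the momentum density of $h$, and take $W$, $G$ from \eqref{3.10}. By \eqref{2.7},
\begin{equation}\label{3.24}
\aligned
\frac{d}{dt} \int \varphi p_{j} \, dx &= 2 \int g |\partial_{j} h|^{2} - \frac{1}{2} \int (\partial_{z}^{2} g) |h|^{2} + \int (\partial_{t} \varphi) p_{j} \\
&\quad - \int \varphi |h|^{2} \partial_{j} W + \re \int \bar{G} (2 \varphi \partial_{j} h + g h).
\endaligned
\end{equation}
Since $|\xi_{j}| \gtrsim \lambda$ on the support of $\hat{h}$, we have $|h|^{2} \leq C \lambda^{-2} \kappa_{\lambda} \ast |\partial_{j} h|^{2}$. So by \eqref{3.20},
\begin{equation}\label{3.25}
\int g |h|^{2} \leq C \lambda^{-2} \int g |\partial_{j} h|^{2}.
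\end{equation}
By \eqref{3.20}, \eqref{3.21} and \eqref{3.25}, the second and third terms of \eqref{3.24} are at most
\begin{equation*}
C \Big( \frac{M^{2}}{\lambda^{2}} + \frac{M}{\lambda} \Big) \int g |\partial_{j} h|^{2} + O(M^{2} \Theta_{M} \lambda \beta_{\lambda}^{2}).
\end{equation*}
Choose $\Gamma$ so that the coefficient of the integral is at most $1$. Since $|h| + \lambda^{-1} |\nabla h| \lesssim \cR_{\lambda}$, Claim \ref{c1} shows that the second line of \eqref{3.24} is $O(\cE_{M} \lambda \Theta_{\lambda})$. Also $|\int \varphi p_{j}| \lesssim \cE_{M} \lambda \beta_{\lambda}^{2}$. Integrating \eqref{3.24} over $J$ and using \eqref{3.12} and \eqref{3.25},
\begin{equation}\label{3.26}
\sup_{z_{0}} \int_{J} \int g(t, x_{j} + z_{0}) |h(t, x)|^{2} \, dx \, dt \lesssim \cE_{M} \lambda^{-1} \beta_{\lambda}^{2} \big( 1 + \eps Y(2^{-12} M) \big).
\end{equation}

Now apply Lemma \ref{l2} to $f = w(t)$. Integrating \eqref{2.2} over hyperplanes shows that $e_{0} \lesssim b \ast e_{0} \leq g$. Moreover $\log(2 + M/m) \lesssim \ell_{M}$. Multiplying \eqref{2.12} by $|h|^{2}$ and using \eqref{3.26} gives \eqref{3.23}.
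\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
We argue by induction on frequency. Let $\Gamma_{1} = 2^{12} \Gamma$, and suppose $\lambda_{\ast} \leq 1$. Given $\lambda \geq \lambda_{\ast}$ and $1 \leq L \leq 2^{20} \lambda_{+}$, set $M = \min(L, \lambda/\Gamma)$. Then $M \geq \lambda_{\ast}/\Gamma$, and
\begin{equation*}
u_{\leq L} = u_{\leq M} + \sum_{M < \nu \leq L} u_{\nu}.
\end{equation*}
The first term is estimated by Claim \ref{c5}. If the sum is not empty, then it has $O(1)$ terms and $\nu \sim \lambda \sim L$. In that case $Q_{\mu}(u_{\lambda}, u_{\nu})$ is estimated by \eqref{2.4} and \eqref{3.17}, since $\lambda \beta_{\lambda}^{4} = \cE_{\lambda} \lambda^{-1} \beta_{\lambda}^{2}$. Comparing with \eqref{3.3},
\begin{equation}\label{3.27}
Y(\lambda_{\ast}) \lesssim 1 + \eps Y(\lambda_{\ast}/\Gamma_{1}).
\end{equation}
Iterating $n = 3k + 5$ times,
\begin{equation}\label{3.28}
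Y(2^{-12}) \lesssim 1 + \eps^{n} Y(\lambda_{n}), \qquad \lambda_{n} = 2^{-12} \Gamma_{1}^{-n}.
\end{equation}

It remains to bound $Y(\lambda_{n})$. The pairs in \eqref{3.3} with $\lambda \geq 1$ are controlled by $Y(1)$. If $\lambda_{n} \leq \lambda < 1$, then $L \leq 2^{20}$, so with $w = u_{\leq 2^{21}}$ we have $|u_{\lambda}|^{2} \lesssim \kappa_{\lambda} \ast |w|^{2}$ and $|u_{\leq L}|^{2} \lesssim \kappa_{L} \ast |w|^{2}$. By \eqref{2.1} and \eqref{3.18},
\begin{equation*}
Q_{\mu}(u_{\lambda}, u_{\leq L}) \lesssim Q_{\min(\mu, \lambda)}(w, w) \lesssim \min(\mu, 1)^{d - 3} \eps^{-3k} (1 + Y(1)).
\end{equation*}
For these pairs $\ell_{L} \cE_{L} \lambda^{-1} \beta_{\lambda}^{2} \gtrsim \eps^{4}$. Therefore $Y(\lambda_{n}) \lesssim \eps^{-3k - 4} (1 + Y(1))$, and \eqref{3.28} becomes
\begin{equation*}
Y(2^{-12}) \lesssim 1 + \eps Y(1) \leq 1 + \eps Y(2^{-12}).
\end{equation*}
Since $Y(2^{-12})$ is finite, the last term can be absorbed when $\eps_{0}$ is small.
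\end{proof}

\section{Modified energy}
Proposition \ref{p1} gives an almost conservation law for \eqref{1.5} that does not depend on the length of the time interval. It also gives a bound for a scale invariant spacetime norm.

\begin{lemma}\label{l3}
Suppose \eqref{3.1} holds on $J$ with $\eps \leq \eps_{0}$. Then for $t_{1}, t_{2} \in J$,
\begin{equation}\label{4.1}
|\cN(u(t_{2})) - \cN(u(t_{1}))| \lesssim \eps^{3}.
\end{equation}
\end{lemma}
\begin{proof}
By Claim \ref{c4} with $M = 1$, $|\frac{d}{dt} E(u_{\leq 1})| \lesssim \Theta_{1}$. By \eqref{2.6} and Claim \ref{c1},
\begin{equation*}
\Big| \frac{d}{dt} \| u_{\lambda} \|_{2}^{2} \Big| = 2 \Big| \im \int \bar{u}_{\lambda} G \Big| \lesssim \Theta_{\lambda}.
\end{equation*}
So by \eqref{3.12} and \eqref{3.4}, the left side of \eqref{4.1} is
\begin{equation*}
\lesssim \sum_{\lambda \geq 1} \lambda^{2s} \int_{J} \Theta_{\lambda} \lesssim \eps^{3} \sum_{\lambda \geq 1} \lambda^{-\sigma}. \qedhere
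\end{equation*}
\end{proof}

Fix $0 < \eta < 1$ so small that $\eta (d - 2) < 4 s_{c}$ and $(1 - \eta) s > s_{c}$. Define $q$, $r$ by
\begin{equation}\label{4.2}
q = \frac{4}{\eta}, \qquad \frac{2}{q} + \frac{d}{r} = \frac{d}{2} - s_{c}.
\end{equation}
Then $2 < r < \infty$, and the $L_{t}^{q} L_{x}^{r}$ norm is invariant under \eqref{1.2}.

\begin{lemma}\label{l4}
Under the hypotheses of Lemma \ref{l3}, $\| u \|_{L_{t}^{q} L_{x}^{r}(J \times \R^{d})} \lesssim \eps^{-k}$.
\end{lemma}
\begin{proof}
Let $w = u_{\leq 2^{21}}$. For every $\lambda \leq 1$, however small, $|u_{\lambda}|^{2} \lesssim \kappa_{\lambda} \ast |w|^{2}$. So \eqref{3.18}, \eqref{3.17} and \eqref{3.4} give
\begin{equation}\label{4.3}
\aligned
\| u_{\lambda} \|_{L_{t,x}^{4}}^{4} &\lesssim Q_{\lambda}(w, w) \lesssim \eps^{-3k} \lambda^{d - 3}, && \lambda \leq 1, \\
\| u_{\lambda} \|_{L_{t,x}^{4}}^{4} &\lesssim Q_{\lambda}(u_{\lambda}, u_{\lambda}) \lesssim \lambda^{d - 2}, && \lambda > 1.
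\endaligned
\end{equation}
Interpolate \eqref{4.3}, with weight $\eta$, against $\| u_{\lambda} \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim \eps^{-k} \lambda_{+}^{-s}$. This bounds $u_{\lambda}$ in $L_{t}^{q} L_{x}^{\tilde{r}}$ with $\frac{1}{\tilde{r}} = \frac{1}{2} - \frac{\eta}{4}$. Since $\frac{d}{\tilde{r}} - \frac{d}{r} = s_{c} - \frac{\eta (d - 2)}{4} > 0$, Bernstein's inequality gives
\begin{equation*}
\| u_{\lambda} \|_{L_{t}^{q} L_{x}^{r}} \lesssim \eps^{-k} \lambda^{s_{c} - \eta/4} \quad (\lambda \leq 1), \qquad \| u_{\lambda} \|_{L_{t}^{q} L_{x}^{r}} \lesssim \eps^{-k} \lambda^{s_{c} - (1 - \eta) s} \quad (\lambda > 1).
\end{equation*}
Both bounds are summable in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $s_{c} < s < 1$, and that $u_{0}$ is smooth with $\| u_{0} \|_{H^{s}} \leq R$, where $R \geq 1$. Fix an integer $k \geq 1 + 3 s_{c}/\sigma$. Let $\eps_{1} \leq \eps_{0}(d, \gamma, s, k)$ be small, and rescale as in \eqref{1.2} with
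\begin{equation}\label{4.4}
\eps = \eps_{1}/R, \qquad \Lambda = \eps^{-3/\sigma}.
\end{equation}
By conservation of mass, $\| u^{\Lambda}(t) \|_{2} \leq \Lambda^{s_{c}} R \leq \eps^{-k}$ for all $t$. Also $\| u^{\Lambda}(0) \|_{\dot{H}^{s}} \leq \eps^{3} R$ and $\| u^{\Lambda}(0) \|_{\dot{H}^{s_{c}}} \leq R$. So by Lemma \ref{l1},
\begin{equation*}
\cN(u^{\Lambda}(0)) \lesssim R^{2} (\eps^{3} R)^{2} = \eps_{1}^{4} \eps^{2}.
\end{equation*}
If $\eps_{1}$ is small enough, then $\cN(u^{\Lambda}(0)) \leq \frac{1}{2} \eps^{2}$. Lemma \ref{l3} then improves $\cN \leq \eps^{2}$ to $\cN \leq \frac{3}{4} \eps^{2}$ on any compact interval containing $0$. As $\cN(u^{\Lambda}(t))$ is continuous, \eqref{3.1} holds for all time. Applying Lemma \ref{l4} and undoing the scaling,
\begin{equation}\label{4.5}
\| u \|_{L_{t}^{\infty} H_{x}^{s}(\R \times \R^{d})} + \| u \|_{L_{t}^{q} L_{x}^{r}(\R \times \R^{d})} \lesssim \eps^{-k - 3} \lesssim R^{k + 3}.
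\end{equation}
If $s \geq 1$, use \eqref{4.5} with any exponent in $(s_{c}, 1)$ in place of $s$. In all cases, smooth solutions are bounded in $L_{t}^{q} L_{x}^{r}$ in terms of $\| u_{0} \|_{H^{s}}$.\medskip

The remaining steps use only Strichartz estimates \cite{KT}. Define the admissible pair $(q_{1}, r_{1})$ by
\begin{equation}\label{4.6}
\frac{1}{q_{1}} = \frac{1}{2} - \frac{1}{q}, \qquad \frac{2}{q_{1}} + \frac{d}{r_{1}} = \frac{d}{2}.
\end{equation}
Then $2 < r_{1} < \infty$ and $\frac{1}{r} + \frac{1}{r_{1}} = 1 - \frac{\gamma}{2d}$. Let
\begin{equation}\label{4.7}
\| u \|_{S(I)} = \| u \|_{L_{t}^{q} L_{x}^{r}(I \times \R^{d})} + \| \langle \nabla \rangle^{s} u \|_{L_{t}^{q_{1}} L_{x}^{r_{1}}(I \times \R^{d})}.
\end{equation}
Strichartz estimates and Sobolev embedding give, for $t_{0} \in I$,
\begin{equation}\label{4.8}
\| u \|_{L_{t}^{\infty} H_{x}^{s}} + \| u \|_{S(I)} \lesssim \| u(t_{0}) \|_{H^{s}} + \| \langle \nabla \rangle^{s} (i \partial_{t} + \Delta) u \|_{L_{t}^{q_{1}'} L_{x}^{r_{1}'}}.
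\end{equation}
By the Hardy--Littlewood--Sobolev inequality, convolution with $K$ maps $L^{r/2}$ to $L^{r_{1}/(r_{1} - 2)}$ and $L^{2d/(2d - \gamma)}$ to $L^{2d/\gamma}$. Combining this with the fractional product rule \cite{GO} and H\"older's inequality in time,
\begin{equation}\label{4.9}
\big\| \langle \nabla \rangle^{s} \big[ (K \ast (f_{1} \bar{f}_{2})) f_{3} \big] \big\|_{L_{t}^{q_{1}'} L_{x}^{r_{1}'}} \lesssim \sum_{i = 1}^{3} \| \langle \nabla \rangle^{s} f_{i} \|_{L_{t}^{q_{1}} L_{x}^{r_{1}}} \prod_{l \neq i} \| f_{l} \|_{L_{t}^{q} L_{x}^{r}}.
\end{equation}

For a smooth solution, split $\R$ into a bounded number of intervals on which $\| u \|_{L_{t}^{q} L_{x}^{r}}$ is small. Then \eqref{4.8} and \eqref{4.9} bound $\| u \|_{S(\R)}$ in terms of $\| u_{0} \|_{H^{s}}$. Given two such solutions $u$ and $v$, split $\R$ so that both are small in $S$. The same estimates, applied to the difference, give
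\begin{equation}\label{4.10}
\| u - v \|_{L_{t}^{\infty} H_{x}^{s}} + \| u - v \|_{S(\R)} \leq C \big( \| u(0) \|_{H^{s}}, \| v(0) \|_{H^{s}} \big) \| u(0) - v(0) \|_{H^{s}}.
\end{equation}

Now let $u_{0} \in H^{s}$ be arbitrary. By \eqref{4.10}, the solutions with data $P_{\leq \lambda} u_{0}$ converge as $\lambda \rightarrow \infty$ to a solution $u \in C(\R; H^{s}) \cap S(\R)$, and \eqref{4.5} and \eqref{4.10} pass to the limit. The difference estimate also gives uniqueness in $C(I; H^{s}) \cap S(I)$ on any interval $I$. Finally, by \eqref{4.9} and the dual Strichartz estimate, the integrals in
\begin{equation*}
u_{\pm} = u_{0} - i \int_{0}^{\pm \infty} e^{-it \Delta} (V[u] u)(t) \, dt
\end{equation*}
converge in $H^{s}$. This gives \eqref{1.4} and completes the proof.
\end{proof}

\begin{thebibliography}{CKSTT04}

\bibitem[Caz03]{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

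\bibitem[CHKY08]{CHKY} M. Chae, S. Hong, J. Kim and C. W. Yang, Scattering theory below energy for a class of Hartree type equations, \emph{Comm. Partial Differential Equations} 33 (2008).

\bibitem[CGT07]{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Improved interaction Morawetz inequalities for the cubic nonlinear Schr\"odinger equation on $\R^{2}$, \emph{Int. Math. Res. Not.} (2007).

\bibitem[CKSTT02]{CKSTT02} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002).

\bibitem[CKSTT04]{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^{3}$, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem[Dod19]{D19} B. Dodson, Global well--posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d = 2, 3$ and $u_{0}$ is radial, \emph{Camb. J. Math.} 7 (2019); arXiv:1405.0218.

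\bibitem[Dod26]{D26} B. Dodson, Global well--posedness for the mass--critical nonlinear Schr\"odinger equation on $\mathbb{T}$, arXiv:2607.02257.

\bibitem[GV80]{GV80} J. Ginibre and G. Velo, On a class of non linear Schr\"odinger equations with non local interaction, \emph{Math. Z.} 170 (1980).

\bibitem[GV00]{GV00} J. Ginibre and G. Velo, Scattering theory in the energy space for a class of Hartree equations, \emph{Contemp. Math.} 263 (2000).

\bibitem[GO14]{GO} L. Grafakos and S. Oh, The Kato--Ponce inequality, \emph{Comm. Partial Differential Equations} 39 (2014).

\bibitem[IT23]{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, \emph{Forum Math. Pi} 11 (2023).

\bibitem[KT98]{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).

\bibitem[MMRZ26]{MMRZ} Z. Ma, C. Miao, M. Rosenzweig and J. Zheng, Global well--posedness and scattering for mass--critical Hartree equation, arXiv:2609.28454.

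\bibitem[MMSZ26]{MMSZ} Z. Ma, C. Miao, Y. Song and J. Zheng, Global well--posedness and scattering for the defocusing nonlinear Schr\"odinger equation below energy space, arXiv:2609.29840.

\bibitem[MXZ08]{MXZ08} C. Miao, G. Xu and L. Zhao, The Cauchy problem of the Hartree equation, \emph{J. Partial Differential Equations} 21 (2008).

\bibitem[MXZ09]{MXZ09} C. Miao, G. Xu and L. Zhao, Global well--posedness and scattering for the defocusing $H^{1/2}$--subcritical Hartree equation in $\R^{d}$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem[Nak99]{Nak} K. Nakanishi, Energy scattering for Hartree equations, \emph{Math. Res. Lett.} 6 (1999).

\bibitem[PV09]{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem[SZ26]{SZ} Q. Su and Z. Zhao, Global well--posedness and scattering for the three--dimensional defocusing cubic Schr\"odinger equation in $H^{s}$, $s > \frac{1}{2}$, arXiv:2609.24830.

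\bibitem[Tao07]{Tao} T. Tao, Two remarks on the generalised Korteweg--de Vries equation, \emph{Discrete Contin. Dyn. Syst.} 18 (2007).

\bibitem[TVZ07]{TVZ} T. Tao, M. Visan and X. Zhang, The nonlinear Schr\"odinger equation with combined power--type nonlinearities, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem[Wan26]{Wang} J. Wang, A new proof of global well--posedness for the mass--critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems, arXiv:2611.41180.

\end{thebibliography}
\end{document}
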